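\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\mm}{\mathbf m}
\newcommand{\Th}{\hat\Theta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf A fast Fourier transform for the\\ perfect matching association scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
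\maketitle

\begin{abstract}
We study the eigenvalue table of the perfect matching association scheme on $2n$ points, a square matrix whose order is the partition number $p(n)$. We obtain:
\begin{itemize}
\item An algorithm that multiplies a vector by this table, or by its inverse, in $O(n^{3/2}\log n\cdot p(n))=p(n)^{1+o(1)}$ arithmetic operations, with no characters or eigenvalues given. It works for Jack polynomials with any positive parameter.
\item A closed formula for the eigenvalues of an orbital in terms of the central characters at a single cycle type. It removes the linear equations from an algorithm of Srinivasan.
\item A closed formula, and a quasi-linear algorithm, for the symmetric functions whose content evaluations are the eigenvalues of fixed orbitals.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper is about computing in the Bose--Mesner algebra $\cB_{2n}=\End_{S_{2n}}(\C[\cM_{2n}])$, where $\cM_{2n}$ is the set of perfect matchings of $K_{2n}$. This algebra is commutative and its dimension is $p(n)$, the number of partitions of $n$. An element can be specified by its coordinates in the orbital basis or by its eigenvalues. The eigenvalue table converts the first description into the second, and so it is the Fourier transform of the scheme. Two earlier results form our starting point.

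Srinivasan \cite[Theorem 1.1]{s} showed that the eigenvalue table of $\cB_{2n}$ can be obtained from the central characters of $S_2,S_4,\ldots,S_{2n}$ by solving linear systems whose coefficient matrices are the smaller eigenvalue tables. Theorem \ref{fft} below solves any such system in quasi-linear time, without being given the coefficient matrix. In the same time it finds the whole spectrum of any element of $\cB_{2n}$, without using characters. Theorem \ref{closed} shows that, if the central characters are given, then no system needs to be solved.

Srinivasan also deduced from his algorithm that the eigenvalues of a fixed orbital are the content evaluations of a recursively defined symmetric function \cite[Theorem 1.2]{s}. Theorem \ref{content} gives this function in closed form.

We now set up the notation, which follows \cite{s}, and state the results precisely.

Partitions are identified with Young diagrams. For a partition $\mu$, let $\ell(\mu)$ be the number of parts, $m_i(\mu)$ the number of parts equal to $i$, and $\mu'$ the conjugate. Put $\aut(\mu)=\prod_i m_i(\mu)!$ and $z_\mu=\aut(\mu)\prod_j\mu_j$. Doubling every part of $\mu$ gives $2\mu$. The irreducible $S_{|\la|}$-module indexed by $\la$ is $V^\la$.

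For $A,B\in\cM_{2n}$, let $d(A,B)$ be the partition of $2n$ formed by the sizes of the components of $A\cup B$. For $\mu\vdash n$, the operator $N_{2\mu}$ sends $A$ to the sum of all $B$ with $d(A,B)=2\mu$. These operators are the {\em orbital basis} of $\cB_{2n}$. We have $\C[\cM_{2n}]=\bigoplus_{\la\vdash n}V^{2\la}$, and $N_{2\mu}$ acts on $V^{2\la}$ by an integer $\hat\theta^{2\la}_{2\mu}$. The {\em eigenvalue table} $\Th(2n)$ has this integer in row $\la$ and column $\mu$. Thus $\Th(2n)a$ lists the eigenvalues of $\sum_\mu a_\mu N_{2\mu}$.

We measure cost by the number of arithmetic operations $+,-,\times,\div$, including those spent on computing constants. Our principal result is the following.

\begin{theorem}\label{fft}
There is an algorithm that, given only $n\ge2$ and $a\in\Q^{p(n)}$, computes $\Th(2n)a$ and $\Th(2n)^{-1}a$ in
\[
O\bigl(n^{3/2}\log n\cdot p(n)\bigr)
\]
operations. The same holds for the transposes of these two matrices.
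\end{theorem}

Since $\log p(n)$ has order $\sqrt n$, the bound is $p(n)(\log p(n))^{3+o(1)}$. At least $p(n)-1$ operations are necessary, because the eigenvalue on the trivial module depends on every $a_\mu$. So the theorem is optimal up to a power of $\log p(n)$. We do not determine the best power. Bit complexity is discussed at the end of Section 3.

A single row of $\Th(2n)$ can be found in $n^{O(1)}p(n)$ operations from eigenvectors \cite[Theorem 1.3]{s}. It can also be found from a zonal polynomial, computed by the recurrence of James \cite{j,des}. Eremeev, Said, and Borovitskiy \cite{esb} recently used zonal polynomials to evaluate heat kernels on matchings, which are linear combinations of the normalized rows. Applying the table one row at a time takes at least order $p(n)^2$ operations, and we know of no earlier quasi-linear method even for one general column. The fast transforms of Driscoll, Healy, and Rockmore \cite{dhr} for distance transitive graphs rest on a three-term recurrence, which is not available here.

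Our proof expands a symmetric polynomial in Jack polynomials by repeatedly removing either a variable or a column. This induction appears in the interpolation theory of Knop and Sahi \cite{ks1}. It requires us to pass from Jack polynomials in $N-1$ variables to those in $N$ variables. Such a passage is provided, up to scalars, by the integral formula of Okounkov and Olshanski \cite{oo}. We show in Section 2 that it can be carried out exactly, for an arbitrary linear combination, by one sparse back substitution. For this we symmetrize the kernel of a Dunkl operator, in the spirit of the theory of nonsymmetric Jack polynomials \cite{ks2}.

Next we consider central characters. Let $\cP(2)$ be the set of partitions with no part $1$, and let $\mu\in\cP(2)$. We write $\phi^\la_\mu$ for the eigenvalue on $V^\la$ of the sum of all permutations in $S_{|\la|}$ whose nontrivial cycles have lengths $\mu$. For $\la\vdash n$ we put $\theta^{2\la}_{2\mu}=\hat\theta^{2\la}_{2(\mu,1^{n-|\mu|})}$ if $n\ge|\mu|$, and $\theta^{2\la}_{2\mu}=0$ otherwise.

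Suppose that the diagram $\nu$ is obtained by removing a box from row $i$ of $\la$, and let $b$ be the last box in row $i$ of $2\la$. Define
\[
q(\la,\nu)=\frac{\dim V^{2\la-b}}{\dim V^{2\la}}.
\]
The hook formula makes this an explicit product. For general $\nu$, let $q(\la,\nu)$ be the sum, over all ways of passing from $\la$ to $\nu$ by removing one box at a time, of the product of these weights. In particular $q(\la,\la)=1$. These are the down transition probabilities of the zonal Young graph (see \cite{k,o}).

\begin{theorem}\label{closed}
Let $\mu\in\cP(2)$ and $\la\vdash n$, with $k=|\mu|\le n$. Then
\[
\theta^{2\la}_{2\mu}=\frac1{2^{\ell(\mu)}}\binom nk\sum_{s=0}^k(-1)^{k-s}\binom ks\sum_{\nu\vdash s}q(\la,\nu)\,\phi^{2\nu}_\mu .
\]
Given the central characters, this formula yields all of $\Th(2n)$ in $O(n\,p(n)^2)$ operations.
\end{theorem}

Formulas of a different kind, as sums over pairings or maps, are due to F\'eray and \'Sniady \cite{fs} and, for all Jack parameters, to Ben Dali and Do{\l}\c{e}ga \cite{bd}.

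Now let $\Lambda[t]=\Q[t,p_1,p_2,\ldots]$, where the $p_r$ are the power sums. The box $b$ in row $i$ and column $j$ has content $c(b)=j-i$. For $f\in\Lambda[t]$, the {\em content evaluation} $f(c(\la))$ is obtained by putting $t=|\la|$ and $p_r=\sum_{b\in\la}c(b)^r$. By \cite[Theorem 1.2 and Corollary 4.3]{s}, an element of $\Lambda[t]$ is determined by its content evaluations on the diagrams $2\la$, and for $\mu\in\cP(2)$ there is an $E_\mu\in\Lambda[t]$ with $E_\mu(c(2\la))=\theta^{2\la}_{2\mu}$ for all $\la$.

It is convenient to write $p_0=t$. Give $p_r$ the {\em weight} $r+1$, and let $\cF_k$ be the span of the monomials of weight at most $k$. Let $f^{(u)}$ be the result of replacing $p_r$ by $p_r-u^r-(u-1)^r$ in $f$, for all $r\ge0$. Define
\[
H(u)=\exp\Bigl(-\sum_{j\ge1}\sum_{r\ge0}\frac1j\binom{2j+r-1}{r}\frac{p_r}{u^{2j+r}}\Bigr),
\qquad
\cL f=\frac12\,[u^{-2}]\;H(u)\bigl(f^{(u)}-f\bigr),
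\]
where $[u^{-2}]$ extracts a coefficient. Subtracting $1$ from each part of $\mu\in\cP(2)$ gives a partition $\ol\mu$.

\begin{theorem}\label{content}
(i) For $\mu\in\cP(2)$ with $|\mu|=k$ we have
\[
E_\mu=\frac{\cL(\cL-1)\cdots(\cL-k+1)\;p_{\ol\mu}}{2^{\ell(\mu)}\,k!\,\aut(\mu)} .
\]
(ii) Any $\Q$-linear combination of the $E_\mu$ with $|\mu|\le k$ can be expanded in $t$ and the power sums in $k^{O(1)}p(k)$ operations.

\noindent(iii) Given $f\in\cF_n$, all the values $f(c(2\la))$, $\la\vdash n$, can be computed in $n^{O(1)}p(n)$ operations in total. Within the same bound we can find an $f\in\cF_n$ that takes any prescribed values.
\end{theorem}

The operator $\cL$ is built from the down operator, which Olshanski \cite{o} studied on shifted symmetric functions using the coordinates of Kerov \cite{k}. Part (i) is in the spirit of the description of shifted Jack polynomials as eigenfunctions of difference operators \cite{ks1}. Lassalle \cite{l} computes related expansions, in free cumulants, by solving linear systems.

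\section{Jack polynomials and a Dunkl operator}

Fix a real number $\al>0$. Let $\mm_\la$ be the monomial symmetric functions and $P_\la$ the monic Jack functions with parameter $\al$. Put
\[
h_\la=\prod_{b\in\la}\bigl(\al\,\mathrm{arm}(b)+\mathrm{leg}(b)+1\bigr),\qquad
h'_\la=\prod_{b\in\la}\bigl(\al\,\mathrm{arm}(b)+\mathrm{leg}(b)+\al\bigr).
\]
For fixed $n$, define the matrix $\Theta_\al$ by $J_\la=h_\la P_\la=\sum_{\mu\vdash n}\Theta_\al(\la,\mu)p_\mu$. Let $\Lambda_N^d$ be the space of real symmetric polynomials in $x_1,\ldots,x_N$ that are homogeneous of degree $d$. We use the following facts from Macdonald \cite[VI.4, VI.10, VII.2]{m}.

\begin{enumerate}
\item[(I)] Setting $x_i=0$ for $i>N$ kills $P_\la$ if $\ell(\la)>N$. The remaining $P_\la$, $\la\vdash d$, form a basis of $\Lambda_N^d$. In $N$ variables, $P_{\la+(1^N)}=x_1\cdots x_NP_\la$.
\item[(II)] This basis is orthogonal for the inner product $(F,G)=\int F\,\ol G\,W$ on the torus $|x_1|=\cdots=|x_N|=1$, where $W=\prod_{i<j}|x_i-x_j|^{2/\al}$.
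\item[(III)] For the inner product $\langle p_\mu,p_\tau\rangle=\delta_{\mu\tau}z_\mu\al^{\ell(\mu)}$ we have $\langle J_\la,J_\nu\rangle=\delta_{\la\nu}h_\la h'_\la$.
\item[(IV)] $\Theta_\al(\la,\mu)=(-\al)^{n-\ell(\mu)}\,\Theta_{1/\al}(\la',\mu)$.
\item[(V)] $\Theta_2=\Th(2n)$.
\end{enumerate}

Fix $d\ge N\ge1$. By (I), each $f\in\Lambda_N^d$ has a unique decomposition
\begin{equation}\label{split}
f=f_0+x_1\cdots x_N\,f_1,\qquad f_0\in\mathrm{span}\{P_\la:\la_N=0\},\quad f_1\in\Lambda_N^{d-N}.
\end{equation}
The aim of this section is to find $f_1$ without computing any Jack polynomial.

Let $R$ be the space of real homogeneous polynomials of degree $d$ in $x_1,\ldots,x_N$ that are symmetric in $x_1,\ldots,x_{N-1}$. For $j<N$, let $s_j$ exchange $x_j$ and $x_N$. Define $U:R\to R$ and $\Sym:R\to\Lambda_N^d$ by
\[
U=\al\,x_N\frac{\partial}{\partial x_N}+\sum_{j<N}\frac{x_N}{x_N-x_j}(1-s_j),\qquad \Sym=1+\sum_{j<N}s_j .
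\]
The operator $U$ is $\al x_N$ times a Dunkl operator. The next lemma is standard (see Heckman \cite{h}), and we include the short proof.

\begin{lemma}\label{sa}
We have $(UF,G)=(F,UG)$ for $F,G\in R$.
\end{lemma}

\begin{proof}
Put $y_j=(x_N+x_j)/(x_N-x_j)$ and $D=x_N\,\partial/\partial x_N$. Then
\[
U=\Bigl(\al D+\frac12\sum_{j<N}y_j\Bigr)+\frac12\sum_{j<N}(1-s_j-y_js_j).
\]
On the torus $y_j$ is purely imaginary and $y_jW$ is integrable. Since $s_j$ preserves $W$ and $s_jy_j=-y_js_j$, the operators $s_j$ and $y_js_j$ are symmetric.

Write $x_N=e^{i\varphi}$, so that $D=-i\,\partial/\partial\varphi$. The weight $W$ is absolutely continuous in $\varphi$, and $\al DW=(\sum_jy_j)W$. So the first bracket contributes $\al\int D(F\ol GW)=0$ to $(UF,G)-(F,UG)$.
\end{proof}

We now write $U$ in coordinates. A {\em shape} is a weakly decreasing $N$-tuple $\nu$ of nonnegative integers with sum $d$. Shapes are ordered lexicographically. For an entry $a$ of $\nu$, possibly $0$, let $m_a$ be the number of entries equal to $a$ and $k_a$ the number of entries less than $a$. Sums over entries run over distinct values.

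For $f\in\Lambda_N^d$, let $f(\nu)$ be the coefficient of $x^\nu$. For $F\in R$, let $F(\nu,a)$ be the coefficient of any monomial whose exponents rearrange to $\nu$ and in which $x_N$ has exponent $a$. These numbers are coordinates on $R$, and
\begin{equation}\label{sym}
(\Sym F)(\nu)=\sum_am_aF(\nu,a).
\end{equation}

Let $a\ge b$ be entries in two different positions of $\nu$. Let $\nu^{(i)}$ be the shape obtained by replacing them with $a+i$ and $b-i$. Put
\[
S(\nu;a,b)=S(\nu;b,a)=\sum_{i=1}^b\bigl(F(\nu^{(i)},a+i)-F(\nu^{(i)},b-i)\bigr).
\]
Then $S(\nu;a,0)=0$, and for $a\ge b\ge1$ we have
\begin{equation}\label{S}
S(\nu;a,b)=F(\nu^{(1)},a+1)-F(\nu^{(1)},b-1)+S(\nu^{(1)};a+1,b-1).
\end{equation}
Finally, omitting the term $b=a$ when $m_a=1$, put
\begin{equation}\label{r}
r(\nu,a)=\sum_b(m_b-\delta_{ab})\,S(\nu;a,b).
\end{equation}
Note that $r(\nu,a)$ involves $F$ only at shapes larger than $\nu$, and that $r(\nu,0)=0$.

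\begin{lemma}\label{coef}
For $F\in R$ we have
\[
(UF)(\nu,a)=(\al a+k_a)F(\nu,a)-\sum_{b<a}m_bF(\nu,b)+r(\nu,a).
\]
\end{lemma}

\begin{proof}
Fix a monomial of type $(\nu,a)$. The derivative contributes $\al aF(\nu,a)$ to its coefficient in $UF$.

Let $j<N$ and let $b$ be the exponent of $x_j$ in our monomial. Change the exponents of $x_N$ and $x_j$ to $v$ and $a+b-v$, and let $G(v)$ be the coefficient of the resulting monomial in $(1-s_j)F$. Then $G(a+b-v)=-G(v)$. Expanding $x_N/(x_N-x_j)=\sum_{i\ge0}(x_j/x_N)^i$, we see that the $j$th summand of $U$ contributes $\sum_{v=a}^{a+b}G(v)$.

If $a\le b$, the terms with $a\le v\le b$ cancel, leaving $S(\nu;a,b)$. If $a>b$, the sum is $F(\nu,a)-F(\nu,b)+S(\nu;a,b)$. Now add over $j$.
\end{proof}

\begin{lemma}\label{ker}
If $F\in R$ and $UF=0$, then $\Sym F\in\mathrm{span}\{P_\la:\la_N=0\}$.
\end{lemma}

\begin{proof}
Let $R_+$ consist of the multiples of $x_N$ in $R$. Clearly $U(R)\subseteq R_+$. Given $0\ne G\in R_+$, take the largest $\nu$, and then the least $a$, with $G(\nu,a)\ne0$. Then $a>0$, and Lemma \ref{coef} gives $(UG)(\nu,a)=(\al a+k_a)G(\nu,a)\ne0$. Thus $U$ is injective on $R_+$, and so $U(R_+)=R_+$.

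If $\la_N>0$, then $P_\la\in R_+$ by (I). Write $P_\la=UG$. Since $P_\la$ and $W$ are symmetric,
\[
(\Sym F,P_\la)=N(F,P_\la)=N(F,UG)=N(UF,G)=0 .
\]
Now apply (II).
\end{proof}

It therefore suffices to find $F\in\ker U$ such that $\Sym F$ agrees with $f$ at all shapes with $\nu_N=0$. We solve these equations one shape at a time.

\medskip
\noindent{\bf Algorithm 1.} {\em (Splitting)}

\noindent{\bf Input:} The coefficients of $f\in\Lambda_N^d$, where $d\ge N\ge1$.

\noindent{\bf Output:} The coefficients of the polynomial $f_1$ in (\ref{split}).

\noindent{\bf Method:} For all shapes $\nu$, in decreasing order, do the following.
\begin{enumerate}
\item Compute all $S(\nu;a,b)$ from (\ref{S}) and all $r(\nu,a)$ from (\ref{r}).
\item If $\nu_N=0$, set $Z=f(\nu)$. For the distinct entries $a$ in decreasing order, set
\[
F(\nu,a)=\frac{Z-r(\nu,a)}{\al a+k_a+m_a},\qquad Z\leftarrow Z-m_aF(\nu,a).
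\]
\item If $\nu_N>0$, set $Z=0$. For the distinct entries $a$ in increasing order, set
\[
F(\nu,a)=\frac{Z-r(\nu,a)}{\al a+k_a},\qquad Z\leftarrow Z+m_aF(\nu,a).
\]
Then output $f_1(\nu-(1^N))=f(\nu)-Z$.
\end{enumerate}

\begin{theorem}\label{alg1}
Algorithm 1 computes $f_1$. It spends $O(e^2)$ operations on a shape with $e$ distinct entries.
\end{theorem}

\begin{proof}
All denominators are positive, and Step 1 uses only values at larger shapes. So the algorithm defines an element $F\in R$. Step 1 costs $O(e^2)$ and the other steps cost $O(e)$.

In Step 2 the last entry treated is $a=0$. There $k_0=r(\nu,0)=0$, so $F(\nu,0)=Z/m_0$ and the final value of $Z$ is $0$. By (\ref{sym}) we get $(\Sym F)(\nu)=f(\nu)$. It also follows that $Z=\sum_{b\le a}m_bF(\nu,b)$ at the moment when $F(\nu,a)$ is defined. By Lemma \ref{coef}, the defining equation then says that $(UF)(\nu,a)=0$.

In Step 3 we have $Z=\sum_{b<a}m_bF(\nu,b)$ when $F(\nu,a)$ is defined, so again $(UF)(\nu,a)=0$. The final value of $Z$ is $(\Sym F)(\nu)$.

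Thus $UF=0$, and the output satisfies $f=\Sym F+x_1\cdots x_Nf_1$. By Lemma \ref{ker}, this is the decomposition (\ref{split}).
\end{proof}

\begin{example}
Take $\al=2$, $N=d=3$ and $f=\mm_{(2,1)}$. At the shape $(3,0,0)$ we get $F=0$. At $(2,1,0)$, Step 2 gives the values $\frac17,\frac3{14},\frac9{14}$ for $a=2,1,0$. At $(1,1,1)$ we get $S=\frac17-\frac9{14}=-\frac12$, then $r=-1$, $F=\frac12$ and $f_1=-\frac32$. Hence $P_{(2,1)}=\mm_{(2,1)}+\frac32\mm_{(1^3)}$ and
\[
J_{(2,1)}=4P_{(2,1)}=p_1^3+p_2p_1-2p_3 .
\]
This is the row $(1,1,-2)$ of $\Th(6)$.
\end{example}

\section{Eigenvalues in quasi-linear time}

In this section we pass from power sums to monomials, and then from monomials to Jack polynomials. We begin with two standard facts.

A partition of $n$ has at most $\sqrt{2n}$ distinct parts. Counting the pairs formed by a partition of $n$ and one of its distinct parts gives
\begin{equation}\label{pp}
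p(0)+p(1)+\cdots+p(n-1)\le\sqrt{2n}\;p(n).
\end{equation}

Once their constants are computed, our algorithms are {\em linear}: each step forms a linear combination of at most two earlier values. The {\em transposition principle} \cite[Chapter 13]{bcs} says that reversing a linear algorithm with $T$ steps for a square matrix of order $P$ gives a linear algorithm for the transposed matrix, with $O(T+P)$ steps and the same constants.

\begin{lemma}\label{pm}
Given the power sum coefficients of a symmetric function of degree $n$, its monomial coefficients can be computed in $O(n\,p(n))$ operations.
\end{lemma}

\begin{proof}
Introduce variables $t_k,u_k,w_k$ of degree $k$, related by
\[
1+\sum_{k\ge1}u_ky^k=\prod_{k\ge1}(1+w_ky^k)=\exp\Bigl(\sum_{k\ge1}t_ky^k\Bigr).
\]
Putting $y=x_i$ and multiplying over $i$ gives $\sum_{\la\vdash n}u_\la\mm_\la=\sum_{\mu\vdash n}t_\mu p_\mu/\aut(\mu)$. So the coefficient of $\mm_\la$ in $p_\mu$ is $\aut(\mu)$ times the coefficient of $t_\mu$ in $u_\la$. By transposition, it is enough to rewrite a homogeneous polynomial of degree $n$ in the $u_k$ as a polynomial in the $t_k$.

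At each moment we use one variable $v_k$ of each degree $k\le n$, so the monomials are indexed by partitions of $n$. An {\em elementary substitution of degree $k$} replaces $v_k$ by a new variable plus a scalar multiple of a monomial in $v_1,\ldots,v_{k-1}$ of degree $k$. By the binomial theorem, the term indexed by $\la$ keeps its place and produces $m_k(\la)$ further terms. The cost is therefore $O(\sum_{\la\vdash n}m_k(\la))$.

Define $u_k^{(j)}$ by $\prod_{i>j}(1+w_iy^i)=1+\sum_{k>j}u^{(j)}_ky^k$. Then $u_k^{(0)}=u_k$ and
\[
u^{(j-1)}_j=w_j,\qquad u_k^{(j-1)}=u_k^{(j)}\quad(j<k\le2j),\qquad u_k^{(j-1)}=u_k^{(j)}+w_ju^{(j)}_{k-j}\quad(k>2j).
\]
Make these substitutions for $j=1,\ldots,n$, taking $k$ in increasing order for each $j$. This takes us from the $u_k$ to the $w_k$. Next, for $k=n,\ldots,1$, substitute
\[
w_k=t_k+\sum_{j\mid k,\ j<k}(-1)^{k/j}\,\frac jk\,w_j^{k/j},
\]
one summand at a time. Apart from renaming variables, we have made at most $k$ elementary substitutions of degree $k$. The total cost is $O(\sum_{\la\vdash n}\sum_kk\,m_k(\la))=O(n\,p(n))$.
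\end{proof}

\noindent{\bf Algorithm 2.} {\em (Jack expansion)}

\noindent{\bf Input:} The monomial coefficients of $f\in\Lambda_N^d$.

\noindent{\bf Output:} The coefficients $\gamma_\la$ in $f=\sum_\la\gamma_\la P_\la$.

\noindent{\bf Method:}
\begin{enumerate}
\item If $d=0$, return the constant $f$. If $d>0$ and $N=0$, return nothing.
\item Apply Algorithm 2 to $f|_{x_N=0}\in\Lambda_{N-1}^d$. This gives the $\gamma_\la$ with $\la_N=0$.
\item If $d\ge N$, compute $f_1$ by Algorithm 1 and apply Algorithm 2 to $f_1\in\Lambda_N^{d-N}$. The coefficient of $P_\nu$ in $f_1$ is $\gamma_{\nu+(1^N)}$.
\end{enumerate}

\begin{lemma}\label{alg2}
Algorithm 2 computes the Jack expansion. Let $f\in\Lambda_{N_0}^n$ and let $L\ge0$. The coefficients $\gamma_\la$ with $\la_1>L$ can be computed in $O(N_0n+n^{3/2})$ operations per coefficient.
\end{lemma}

\begin{proof}
Correctness follows from (I) and (\ref{split}).

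First let $L=0$. Attach a diagram $\kappa$ to each recursive call. It is empty at the start, is unchanged in Step 2, and becomes $\kappa+(1^N)$ in Step 3. Charge the work that Algorithm 1 does on a shape $\nu$ to the partition $\la=\kappa+\nu$ of $n$.

The shapes of a call are divided between its two subcalls, according to whether $\nu_N=0$ or $\nu_N>0$, and $\kappa+\nu$ is preserved. So the calls that charge a given $\la$ lie on one path of the recursion tree. This path uses Step 2 at most $N_0$ times. It uses Step 3 once for each column of $\la$, and then $N$ is the height of that column.

A shape has at most $\min(N,\sqrt{2n}+1)$ distinct entries. By Theorem \ref{alg1}, the charge is $O(n)$ at a call where the path uses Step 2, and $O(N\sqrt n)$ at a call where it uses Step 3. The column heights add up to $n$, so the total charge to $\la$ is $O(N_0n+n^{3/2})$.

For general $L$, omit from every call the shapes with $\kappa_1+\nu_1\le L$. At a shape $\nu$, Algorithm 1 uses only $f(\nu)$ and values at the shapes $\nu^{(1)}$, whose first entries are at least $\nu_1$. So the omission does not affect the remaining values, and only partitions with $\la_1>L$ are charged.
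\end{proof}

Taking $N_0=n$ already gives a transform with $O(n^2p(n))$ operations. We do better by treating the few diagrams with many rows through their conjugates.

\begin{theorem}\label{jack}
Let $\al>0$ and $n\ge2$. Each of $\Theta_\al$, $\Theta_\al^{-1}$ and their transposes can be applied to a vector in $O(n^{3/2}\log n\cdot p(n))$ operations. The implied constant is absolute.
\end{theorem}

\begin{proof}
The numbers $z_\mu$, $\al^{\ell(\mu)}$, $h_\la$ and $h'_\la$ cost $O(n)$ operations each. Given a vector $a$, put
\[
f=\sum_{\mu\vdash n}\frac{a_\mu}{z_\mu\al^{\ell(\mu)}}\,p_\mu=\sum_{\la\vdash n}\gamma_\la P_\la .
\]
By (III) we have $(\Theta_\al a)_\la=\langle f,J_\la\rangle=h'_\la\gamma_\la$. Lemma \ref{pm} gives the monomial coefficients of $f$. Let $L=\lceil\sqrt n\ln n\rceil$. We consider two classes of diagrams.

(a) $\ell(\la)\le L$. Restrict $f$ to $L$ variables and run Algorithm 2 in full. By (I) and Lemma \ref{alg2}, this gives all these $\gamma_\la$ in $O(n^{3/2}\log n\cdot p(n))$ operations.

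(b) $\ell(\la)>L$. By (IV) we have $(\Theta_\al a)_\la=(\Theta_{1/\al}\tilde a)_{\la'}$, where $\tilde a_\mu=(-\al)^{n-\ell(\mu)}a_\mu$. Here $\la'_1>L$. Repeat the construction with $1/\al$ and $\tilde a$, and use Lemma \ref{alg2} with $N_0=n$. Apart from $O(n\,p(n))$ operations for the preparation, this costs $O(n^2)$ per diagram.

By (\ref{pp}), the number of diagrams in (b) is at most $\sum_{j<n-L}p(j)\le\sqrt{2n}\,p(n-L)$. We have $\sqrt n-\sqrt{n-L}\ge\frac12\ln n$. The Hardy--Ramanujan formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ therefore gives
\[
p(n-L)/p(n)=O\bigl(n^{-\pi/\sqrt6}\bigr)=O(1/n).
\]
So (b) costs $O(n^{3/2}p(n))$ operations.

This proves the bound for $\Theta_\al$, and the transposition principle gives it for $\Theta_\al^T$. By (III) we have $\Theta_\al D_1\Theta_\al^T=D_2$, where $D_1=\mathrm{diag}(z_\mu\al^{\ell(\mu)})$ and $D_2=\mathrm{diag}(h_\la h'_\la)$. Hence $\Theta_\al^{-1}=D_1\Theta_\al^TD_2^{-1}$ and $(\Theta_\al^{-1})^T=D_2^{-1}\Theta_\al D_1$.
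\end{proof}

\begin{proof}[Proof of Theorem \ref{fft}]
Take $\al=2$ in Theorem \ref{jack} and use (V).
\end{proof}

\begin{corollary}
Each of the following takes $O(n^{3/2}\log n\cdot p(n))$ operations.

\noindent(i) Finding all eigenvalues of an element of $\cB_{2n}$ from its orbital coordinates, or conversely.

\noindent(ii) Multiplying two elements of $\cB_{2n}$, or inverting an invertible one, in the orbital basis.

\noindent(iii) Finding the intersection numbers of a conjugacy class of $S_{2n}$ with the cosets of the stabilizer of a matching, given the central characters of that class.
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{fft}. For (ii), multiply or invert the eigenvalues. By \cite[Lemma 3.2]{s}, the $p(n)$ numbers in (iii) are obtained by applying $\Th(2n)^{-1}$ to the vector of central characters of the class on the $V^{2\la}$.
\end{proof}

\begin{remark}
The transform is also quasi-linear in bit operations. Let $a$ have integer entries with $|a_\mu|\le2^B$. Then $\Th(2n)a$ has integer entries of absolute value at most $2^B|\cM_{2n}|$. For $\al=2$ and $\al=1/2$, we only divide by rational numbers whose numerators and denominators have no prime factor above $3n$. So we may work modulo a power of a prime larger than $3n$, and a modulus with $O(B+n\log n)$ bits suffices. Locating a partition in an array takes time polynomial in $n$. The total time on a random access machine is $(n+B)^{O(1)}p(n)$.
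\end{remark}

\section{Eigenvalues and central characters}

We now prove Theorem \ref{closed}. The argument works directly with matchings.

Give $\C[\cM_{2n}]$ the inner product $\langle\,,\rangle$ for which the matchings are orthonormal. Fix $I=\{[1,2],[3,4],\ldots,[2n-1,2n]\}$. For $\la\vdash n$, let $e_\la$ be the orthogonal projection onto $V^{2\la}$. It commutes with a transitive permutation group, so its diagonal is constant, and $\|e_\la I\|^2=\dim V^{2\la}/|\cM_{2n}|$. The {\em spherical function} of $\la$ is
\[
\omega^\la(\pi)=\frac{\langle\pi e_\la I,e_\la I\rangle}{\|e_\la I\|^2}=\frac{\langle\pi I,e_\la I\rangle}{\|e_\la I\|^2},\qquad\pi\in S_{2n}.
\]
It depends only on $d(I,\pi I)$. Both parts of the following lemma are known, and we prove them for completeness.

\begin{lemma}\label{sph}
Let $\la\vdash n$.

\noindent(i) If $d(I,\pi I)=2\rho$, then $\hat\theta^{2\la}_{2\rho}=\dfrac{2^nn!}{2^{\ell(\rho)}z_\rho}\,\omega^\la(\pi)$.

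\noindent(ii) If $0\le s\le n$ and $\pi\in S_{2s}$, then $\omega^\la(\pi)=\sum_{\nu\vdash s}q(\la,\nu)\,\omega^\nu(\pi)$.
\end{lemma}

\begin{proof}
(i) The vector $N_{2\rho}I$ is a sum of $2^nn!/(2^{\ell(\rho)}z_\rho)$ matchings \cite[VII.2]{m}. Take its inner product with $e_\la I$.

(ii) By induction it suffices to treat $s=n-1$. The group $S_{2n-1}$ is still transitive on $\cM_{2n}$. Under this group $V^{2\la}$ is the orthogonal sum of the $V^{2\la-b}$, where $b$ runs over the removable boxes of $2\la$. Let $e_b$ be the projection onto $V^{2\la-b}$. As above, $\|e_bI\|^2=\dim V^{2\la-b}/|\cM_{2n}|$.

Let $\iota:\C[\cM_{2n-2}]\to\C[\cM_{2n}]$ add the edge $[2n-1,2n]$. The map $e_b\iota$ is $S_{2n-2}$-linear. Since $2\la-b$ has just one odd row, exactly one even diagram $2\nu$ is obtained from it by removing a box. By the branching rule and Schur's lemma, $e_b\iota$ is a scalar multiple of an isometry on $V^{2\nu}$ and vanishes on the other summands of $\C[\cM_{2n-2}]$. Hence $\langle\pi e_bI,e_bI\rangle=\|e_bI\|^2\,\omega^\nu(\pi)$. Sum over $b$ and divide by $\|e_\la I\|^2$.
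\end{proof}

The next lemma sorts permutations by the edges of $I$ that they touch, as in \cite[Theorem 3.3]{s}. Averaging with the weights $q(\la,\nu)$ lets us isolate the leading term without knowing the others.

\begin{lemma}\label{poly}
Let $\mu\in\cP(2)$ with $|\mu|=k$, and let $\la\vdash n$. There are numbers $\beta_r$ such that
\[
\sum_{\nu\vdash s}q(\la,\nu)\,\phi^{2\nu}_\mu=\sum_{r=0}^{\min(k,n)}\beta_r\binom sr,\qquad 0\le s\le n .
\]
If $k\le n$, then $\binom nk\beta_k=2^{\ell(\mu)}\theta^{2\la}_{2\mu}$.
\end{lemma}

\begin{proof}
Let $C_s$ be the set of permutations in $S_{2s}$ whose nontrivial cycles have lengths $\mu$. For $\nu\vdash s$ we have $\phi^{2\nu}_\mu=\sum_{\pi\in C_s}\omega^\nu(\pi)$. By Lemma \ref{sph}(ii), the left side of the identity is $\sum_{\pi\in C_s}\omega^\la(\pi)$.

The {\em support} of $\pi$ is the set of edges of $I$ that contain a point moved by $\pi$. For $\pi\in C_n$ it has at most $k$ elements. Let $\beta_r$ be the sum of $\omega^\la(\pi)$ over the $\pi\in C_n$ whose support is a given set of $r$ edges. Conjugation by the stabilizer of $I$ shows that this does not depend on the set. Since $C_s$ consists of the $\pi\in C_n$ supported on the first $s$ edges, the identity follows.

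Now let $k\le n$. If the support of $\pi\in C_n$ is a given set of $k$ edges, then $\pi$ moves exactly one end of each. There are $2^kk!/z_\mu$ such permutations. A nontrivial $j$-cycle of such a $\pi$ produces a component of $I\cup\pi I$ with $2j$ vertices, so $d(I,\pi I)=2(\mu,1^{n-k})$. Thus $\beta_k=2^kk!\,\omega^\la(\pi)/z_\mu$, and Lemma \ref{sph}(i) gives
\[
\theta^{2\la}_{2\mu}=\frac{2^{k-\ell(\mu)}\,n!}{(n-k)!\,z_\mu}\,\omega^\la(\pi)=2^{-\ell(\mu)}\binom nk\beta_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The $k$th forward difference at $s=0$ of the right side in Lemma \ref{poly} is $\beta_k$. This is the stated formula.

Let $Q_s$ be the matrix $(q(\la,\nu))$ with $\la\vdash s$ and $\nu\vdash s-1$. It has at most $\sqrt{2s}$ nonzero entries in each row. Compute the vectors
\[
y_s=Q_sy_{s-1}+(-1)^{k-s}\binom ks\bigl(\phi^{2\nu}_\mu\bigr)_{\nu\vdash s},\qquad s=0,1,\ldots,n,
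\]
omitting the first term when $s=0$. Then $2^{-\ell(\mu)}\binom nky_n$ is the column of $\Th(2n)$ indexed by $(\mu,1^{n-k})$. By (\ref{pp}), it costs $O(n\,p(n))$ operations. The matrices $Q_s$ are computed once, by the hook formula, in $n^{O(1)}p(n)=O(p(n)^2)$ operations.
\end{proof}

\begin{example}
Take $\mu=(3)$ and $n=3$. The central character $\phi_{(3)}$ takes the values $8,-4$ on the diagrams $(4),(2,2)$, and the values $40,0,-8$ on $(6),(4,2),(2,2,2)$. We have $q((2,1),(2))=\frac49$ and $q((2,1),(1,1))=\frac59$. For $\la=(3),(2,1),(1^3)$ the formula gives
\[
\tfrac12(40-3\cdot8)=8,\qquad \tfrac12\Bigl(0-3\cdot\tfrac{32-20}{9}\Bigr)=-2,\qquad \tfrac12(-8+3\cdot4)=2 .
\]
This agrees with the last column of $\Th(6)$ in \cite{s}.
\end{example}

\section{Content evaluation and the operator $\cL$}

In this section we abbreviate $f(c(2\la))$ to $f[\la]$. We first describe $\cL$ in terms of diagrams. Similar computations appear in \cite{l,o}.

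\begin{lemma}\label{down}
For $f\in\Lambda[t]$ and $\la\vdash n$ we have
\[
(\cL f)[\la]=n\Bigl(f[\la]-\sum_{\nu\vdash n-1}q(\la,\nu)f[\nu]\Bigr).
\]
\end{lemma}

\begin{proof}
Taking logarithms shows that the content evaluation of $uH(u)$ at $2\la$ is the expansion at infinity of
\[
Y(u)=u\prod_{b\in2\la}\Bigl(1-\frac1{(u-c(b))^2}\Bigr)=\frac{\prod_{b\text{ addable}}(u-c(b))}{\prod_{b\text{ removable}}(u-c(b))}.
\]
Here boxes are addable to or removable from $2\la$, and the second equality follows by adding boxes one at a time. Let $b$ be removable, and let $2\nu$ be obtained by deleting $b$ and its left neighbour. Kerov's form of the hook formula \cite{k} says that the residue of $Y$ at $c(b)$ is
\[
-2n\,\frac{\dim V^{2\la-b}}{\dim V^{2\la}}=-2n\,q(\la,\nu).
\]
The polynomial $f^{(u)}[\la]$ takes the value $f[\nu]$ at $u=c(b)$. Now $2(\cL f)[\la]$ is the sum of the finite residues of $Y(u)(f^{(u)}[\la]-f[\la])$. For $n\ge1$ the branching rule gives $\sum_{\nu\vdash n-1} q(\la,\nu)=1$, and the lemma follows.
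\end{proof}

\begin{lemma}\label{tri}
The operator $\cL-k$ maps $\cF_k$ into $\cF_{k-1}$, where $\cF_{-1}=0$. We can apply $\cL$ to an element of $\cF_k$ in $k^{O(1)}p(k)$ operations.
\end{lemma}

\begin{proof}
Give $u$ weight $1$, and let $f$ be a monomial of weight $k$. Then
\begin{align*}
f^{(u)}-f&=-2\sum_{r\ge0}u^r\frac{\partial f}{\partial p_r}+(\text{terms of weight}\le k-2),\\
H(u)&=1-\sum_{r\ge0}(r+1)p_ru^{-r-2}+(\text{terms of weight}\le-2).
\end{align*}
The term $1$ does not contribute to $\cL f$, because $f^{(u)}-f$ is a polynomial in $u$. Extracting the coefficient of $u^{-2}$ raises the weight by $2$. So, modulo $\cF_{k-1}$, we have $\cL f\equiv\sum_r(r+1)p_r\,\partial f/\partial p_r=kf$.

Now let $f\in\cF_k$. The polynomials in $u,p_0,p_1,\ldots$ of weight at most $k$ form a space of dimension at most $(k+1)^2p(k)$. In this space we compute $f^{(u)}$ by substituting for one $p_r$ at a time. Each substitution turns a monomial into $k^{O(1)}$ terms.

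Write $f^{(u)}-f=\sum_{i<k}f_iu^i$, $H(u)=\sum_jH_ju^{-j}$ and $\log H(u)=\sum_{j\ge2}A_ju^{-j}$. Then $f_i\in\cF_{k-1-i}$, the coefficient $A_j$ is a linear form in $p_0,\ldots,p_{j-2}$, and $\cL f=\frac12\sum_iH_{i+2}f_i$. For $j\le i+2$ the products $H_jf_i$ lie in $\cF_k$ and satisfy
\[
jH_jf_i=\sum_{l=2}^jlA_l\,(H_{j-l}f_i).
\]
So they can all be found with $k^{O(1)}$ multiplications by linear forms.
\end{proof}

Write $\binom{\cL}{k}=\cL(\cL-1)\cdots(\cL-k+1)/k!$. By Lemma \ref{tri}, this operator kills $\cF_{k-1}$ and acts as the identity on $\cF_k/\cF_{k-1}$.

We also need the symmetric functions $W_\mu\in\Lambda[t]$ of Corteel, Goupil, and Schaeffer \cite{cgs}, which satisfy $W_\mu(c(\la))=\phi^\la_\mu$ for all $\la$. Their expansion is described in \cite[Theorem 4.1]{s}. The coefficient of $p_\tau$ vanishes unless $|\tau|<|\ol\mu|$ or $\tau$ is obtained from $\ol\mu$ by merging parts. In the first case its degree in $t$ is at most $\frac12(|\ol\mu|-|\tau|)+\ell(\mu)-\ell(\tau)$. In the second case it is a constant, equal to $1/\aut(\mu)$ when $\tau=\ol\mu$. Since $p_\tau$ has weight $|\tau|+\ell(\tau)$, we get
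\begin{equation}\label{W}
W_\mu-\frac{p_{\ol\mu}}{\aut(\mu)}\in\cF_{|\mu|-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{content}]
(i) Fix $\la\vdash n$. For $f\in\Lambda[t]$ and $0\le s\le n$ put $g_f(s)=\sum_{\nu\vdash s}q(\la,\nu)f[\nu]$, so that $g_f(n)=f[\la]$. By Lemma \ref{down},
\[
g_{\cL f}(s)=s\bigl(g_f(s)-g_f(s-1)\bigr),
\]
where the right side is $0$ for $s=0$. This operation multiplies $\binom sr$ by $r$.

Lemma \ref{poly} expands $g_{W_\mu}$ in the functions $\binom sr$ with $r\le\min(k,n)$. Applying $\binom{\cL}{k}$ removes the terms with $r<k$ and keeps the term with $r=k$, if there is one. Putting $s=n$, we get
\[
\Bigl(\binom{\cL}{k}W_\mu\Bigr)[\la]=2^{\ell(\mu)}\theta^{2\la}_{2\mu},
\]
both sides being $0$ when $n<k$. This holds for all $\la$, so $E_\mu=2^{-\ell(\mu)}\binom{\cL}{k}W_\mu$. Now use (\ref{W}).

(ii) For $\mu\in\cP(2)$ and $r\ge0$ put $j=|\mu|+r$ and
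\[
E_{\mu,r}=\binom{t/2-|\mu|}{r}E_\mu,\qquad \varepsilon_{\mu,r}=\frac{t^r\,p_{\ol\mu}}{2^{r+\ell(\mu)}\,r!\,\aut(\mu)}.
\]
The proof of (i) shows that $g_{E_\mu}(s)$ is a multiple of $\binom s{|\mu|}$. So $g_{E_{\mu,r}}(s)$ is a multiple of $\binom sj$ for every $\la$, and therefore $\cL E_{\mu,r}=jE_{\mu,r}$. By (i) we also have $E_{\mu,r}\equiv\varepsilon_{\mu,r}$ modulo $\cF_{j-1}$. It follows that $E_{\mu,r}=\binom{\cL}{j}\varepsilon_{\mu,r}$. Up to scalars the $\varepsilon_{\mu,r}$ run through all monomials, so the $E_{\mu,r}$ with $j\le k$ form a basis of $\cF_k$.

To expand a combination of these basis elements, collect the terms with a given $j$, replace each $E_{\mu,r}$ by $\varepsilon_{\mu,r}$, and apply $\binom{\cL}{j}$ to the sum. Conversely, given $f\in\cF_k$, its part of weight $k$ shows its coordinates with $j=k$. Subtract the corresponding combination of the $E_{\mu,r}$ and continue in $\cF_{k-1}$. Each direction uses $O(k^2)$ applications of $\cL$, and so costs $k^{O(1)}p(k)$ operations by Lemma \ref{tri}.

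(iii) As in (ii), write $f=\sum b_{\mu,r}E_{\mu,r}$. Then $(f[\la])_{\la\vdash n}=\Th(2n)a$, where
\[
a_{(\mu,1^{n-|\mu|})}=\sum_rb_{\mu,r}\binom{n-|\mu|}{r}.
\]
Theorem \ref{fft} computes this vector. Conversely, given a vector $v$ of values, compute $a=\Th(2n)^{-1}v$ by Theorem \ref{fft}, and expand $f=\sum_\mu a_{(\mu,1^{n-|\mu|})}E_\mu$ by (ii).
\end{proof}

\begin{example}
From $H(u)=1-tu^{-2}-2p_1u^{-3}+\bigl(\frac{t^2-t}2-3p_2\bigr)u^{-4}+\cdots$ we get
\[
\cL t=t,\qquad \cL t^2=2t^2-2t,\qquad \cL p_1=2p_1-\frac t2,\qquad \cL p_2=3p_2-2p_1-\frac{t^2}2+t .
\]
Theorem \ref{content}(i) now gives
\[
E_{(2)}=\frac{p_1}2-\frac t4,\qquad E_{(3)}=\frac{p_2}2-p_1+\frac{3t-t^2}4,
\]
in agreement with \cite[Example 4.4]{s}.
\end{example}

\end{document}
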